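\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.54cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Oh}{\mathrm{O}}

\newtheorem{thm}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\title{Selection of marginally stable stripes by a boundary\\ in the Swift--Hohenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study stripes in the Swift--Hohenberg equation on a half-line, near onset and with the natural boundary conditions of the energy. Only a narrow band of wavenumbers is compatible with the boundary. We prove that stripes with a wavenumber inside this band stay pinned. For wavenumbers outside, the boundary creates or destroys stripes forever, a number of order $\sqrt t$ by time $t$, and drives the pattern to the marginally stable edge of the band. Our description is accurate to leading order in the distance from onset, uniformly for all times. This selection was previously proved only in a scalar phase model with a comparison principle, and we also give a rigorous derivation of that model. The proof rests on an effective equation for the phase whose errors are summable over all length scales.
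\end{abstract}

\section{Introduction}

\subsection{Background and main results}

Stripe patterns in large systems come in continuous families, so the wavenumber that one observes has to be fixed by a selection mechanism. A classical mechanism is the presence of a lateral boundary. We study it in the Swift--Hohenberg equation
\begin{equation}\label{e:SH}
\begin{aligned}
&U_T=-(1+\partial_X^2)^2U+\mu U-U^3, && X>0,\\
&U_{XX}+U=U_{XXX}+U_X=0, && X=0,
\end{aligned}
\end{equation}
which is the gradient flow of $\int_0^\infty \frac12(U_{XX}+U)^2-\frac\mu2U^2+\frac14U^4\,dX$ with no constraint at the boundary. On the whole line, for small $\mu>0$, the wavenumbers of stable stripes fill an interval of width $\Oh(\sqrt\mu)$ around $1$ \cite{CE,Sch}. Cross, Daniels, Hohenberg and Siggia \cite{CDHS} and Pomeau and Zaleski \cite{PZ} found that a wall reduces this interval to a band of width $\Oh(\mu)$. Morrissey and Scheel \cite{MS} described the steady states on a half-line by a \emph{strain-displacement relation} between wavenumber and phase. The edges of the band are folds of this relation, at which stability is exchanged.

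These results concern equilibria. They do not say what happens to a pattern that is stable in the bulk but incompatible with the wall. Formal asymptotics suggest a heat equation for the phase with a nonlinear boundary condition \cite{Dan}. Recently, Daniels, Eskin, Fahrendholz and Scheel \cite{DEFS} simulated the Swift--Hohenberg equation with a parameter step in place of the wall. They saw an unending sequence of snapping events, at times $t_n\sim n^2$, through which the wavenumber approaches the edge of the band. They proved this selection in the phase model, and pointed out that no derivation of that model in the presence of a boundary is known. Feldman and Huang \cite{FH} obtained a related pinning law by homogenizing the heat equation with an oscillating Neumann condition. Both proofs rely on comparison principles, which \eqref{e:SH} lacks.

The rigorous results on phase diffusion that we know of concern domains without boundary. They hold for long finite times \cite{MelS,DSSS}, or near a fixed pattern or self-similar profile \cite{Sch,GM,HRS}. In the present problem the solution makes infinitely many excursions of order one. Our contributions are the following:
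\begin{enumerate}[(i)]
\item We derive the phase model, including its boundary condition, from \eqref{e:SH}.
\item We control the solution for all times, through infinitely many snapping events, and identify its phase with an explicit self-similar function up to a small relative error.
\item We show that the boundary pins wavenumbers inside the band, and selects the marginally stable edge from wavenumbers outside.
\end{enumerate}

To state the results, set $\delta=\eps^2=\mu/4$, $x=\delta X$, $t=4\delta^2T$ and $U=\sqrt{4\mu/3}\,u$. Then \eqref{e:SH} becomes
\begin{equation}\label{e:main}
u_t=-\frac{w+\delta^2w_{xx}}{2\delta}-\frac{F'(u)}{\delta},\qquad w=\frac{u+\delta^2u_{xx}}{2\delta},\qquad w=w_x=0\ \text{ at }x=0,
\end{equation}
with $F(u)=\frac13u^4-\frac12u^2+\frac18$. We define the amplitude $r$ and the phase $\theta$ by
\begin{equation}\label{e:polar}
u-i\delta u_x=re^{i\psi},\qquad \psi=x/\delta+\theta ,
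\end{equation}
choosing $\theta$ continuous in $(x,t)$ as long as $r>0$. Thus $u=r\cos(x/\delta+\theta)$, and the local wavenumber in \eqref{e:SH} is $1+\frac\mu4\theta_x$. We measure the distance from a stripe pattern by
\[
\N=\sup_{y\ge0}\int_y^{y+1}e_+\,dx,\qquad e_+=1+w^2+\delta^{-1}(1-r^2)^2 .
\]

\begin{hyp}[Initial stripes]\label{h:data}
Fix $M\geq1$. We assume that $u_0\in H^2_{\rm loc}[0,\infty)$ has $\N\le M$, and that its phase satisfies $|\theta_0(x)-\kappa x|\le M$ for all $x\geq 0$ and some $\kappa\in[-M,M]$.
\end{hyp}

Examples are $u_0=\cos(x/\delta+\varphi_0(x))$ with $\varphi_0-\kappa x\in W^{2,\infty}$, and perturbations of these. The strain-displacement relation turns out to be
\begin{equation}\label{e:g}
g(\beta)=-2F(\cos\beta)=\tfrac16\cos2\beta-\tfrac1{12}\cos4\beta,\qquad g_-:=\min g=-\tfrac14,\quad g_+:=\max g=\tfrac18 .
\end{equation}
Our first result gives a global bound and justifies the phase model.

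\begin{thm}[Uniform bounds and the phase model]\label{t:model}
There are $\mu_0,N_0>0$, depending only on $M$, such that for $0<\mu<\mu_0$ every solution satisfying Hypothesis \ref{h:data} is global, with $\N(t)\le N_0$ and $r>\frac12$ for all $t\ge0$. If $\mu\to0$ and $\theta_0\to\varphi_0$ locally uniformly, then $\theta$ converges locally uniformly on $[0,\infty)^2$ to the solution of
\begin{equation}\label{e:model}
\varphi_t=\varphi_{xx},\qquad \varphi_x(0,t)=g(\varphi(0,t)),\qquad \varphi(x,0)=\varphi_0(x).
\end{equation}
\end{thm}

The equilibria of \eqref{e:model} are $\beta+g(\beta)x$. They have an unstable eigenvalue exactly when $g'(\beta)<0$, so those with slope $g_\pm$ are marginally stable. Convergence for bounded times does not decide selection, which takes place as $t\to\infty$. Our main result covers all times. For $\sigma\in\R$, let
\begin{equation}\label{e:Theta}
\Theta_\sigma(x,t)=\kappa x+(\kappa-\sigma)\int_0^t\frac{e^{-x^2/4s}}{\sqrt{\pi s}}\,ds,\qquad
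\partial_x\Theta_\sigma=\sigma+(\kappa-\sigma)\operatorname{erf}\frac{x}{2\sqrt t},
\end{equation}
and let $\sigma_*$ be the point of $[g_-,g_+]$ closest to $\kappa$.

\begin{thm}[Self-similar asymptotics for all times]\label{t:main}
For every $\eta>0$ there are $\mu_0,C>0$, depending only on $\eta$ and $M$, such that for $0<\mu<\mu_0$ every solution satisfying Hypothesis \ref{h:data} obeys
\[
|\theta(x,t)-\Theta_{\sigma_*}(x,t)|\le\eta\sqrt t+C\qquad\text{for all }x\geq 0,\ t\ge0 .
\]
\end{thm}

Near the boundary we can be more precise.

\begin{thm}[Pinning and marginal selection]\label{t:select}
Assume Hypothesis \ref{h:data}.
\begin{enumerate}[(i)]
\item If $g_-<\kappa<g_+$, there are $\mu_0,C>0$, depending only on $\kappa$ and $M$, such that $|\theta(0,t)|\le C$ for all $t\geq 0$ and $0<\mu<\mu_0$.
\item If $\kappa\ge g_+$ or $\kappa\le g_-$, then for all $\eta,L>0$ there are $\mu_0,t_0>0$ such that, for $0<\mu<\mu_0$ and all $t\ge t_0$,
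\[
\frac1t\int_0^t\ \min_{\beta:\,g(\beta)=\sigma_*}\ \sup_{0\le x\le L}\big|u(x,s)-\cos(x/\delta+\sigma_*x+\beta)\big|\,ds\le\eta .
\]
\end{enumerate}
\end{thm}

\subsection{Preliminaries, notation, and remarks}

\noindent\textbf{The results in the original variables.} The band is $[1-\frac\mu{16},1+\frac\mu{32}]$. Let $k_0=1+\frac\mu4\kappa$ lie outside it, and let $k_*=1+\frac\mu4\sigma_*$ be the nearest edge. The net number of stripes destroyed at the wall is $\theta(0,t)/2\pi+\Oh(1)$. By Theorem \ref{t:main}, for large $T$ this equals
\[
2\pi^{-3/2}\,\big(k_0-k_*+\Oh(\eta\mu)\big)\sqrt T ,
\]
where a negative value means that stripes are created. Hence, for each fixed small $\mu$, snapping never stops, and the $n$th stripe is lost or gained at a time of order $n^2$. Also by Theorem \ref{t:main}, the mean of $\theta_x$ over $[0,\sqrt{\eta t}]$ is $\sigma_*+\Oh(\sqrt\eta)$ for all large $t$. This is the counterpart for \eqref{e:SH} of \cite[Theorem 1.1]{DEFS}.

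\smallskip\noindent\textbf{Scope.} The selected wavenumber is determined up to an error $\mathrm{o}(\mu)$, uniformly in time. We do not prove that, at fixed $\mu$, it converges exactly to the edge of the band. The detuning $k_0-1$ may be any fixed multiple of the width of the band, which is the regime described by \eqref{e:model}.

\smallskip\noindent\textbf{Well-posedness.} We use the standard local theory for semilinear parabolic boundary value problems \cite{Lun}. Data in the uniformly local space $H^2_{\rm ul}$ give a unique solution, locally bounded in time in $H^2_{\rm ul}$ and continuous into $H^2_{\rm loc}\cap W^{1,\infty}$. For $t>0$ it is smooth with bounded derivatives, and it continues as long as $\sup|u|$ stays bounded.

\smallskip\noindent\textbf{A first-order system and its stress.} Write $v=u_t$, and define $p,q$ by $-\delta w_x-iw=(p+iq)e^{i\psi}$, so that $w=-p\sin\psi-q\cos\psi$. Differentiating this definition and \eqref{e:polar}, and using \eqref{e:main}, we find
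\begin{equation}\label{e:sys}
r_x=-2w\sin\psi,\qquad r\theta_x=-2w\cos\psi,\qquad p_x=q\theta_x+2\big(v+\delta^{-1}F'(u)\big)\cos\psi .
\end{equation}
The \emph{stress} is the spatial Hamiltonian
\begin{equation}\label{e:H}
H=rq+\delta w^2-2F(u)=-uw-\delta^2u_xw_x+\delta w^2-2F(u).
\end{equation}
Direct computation gives the exact identities
\begin{equation}\label{e:Hx}
H_x=2\delta u_xv=r^2\theta_t-\partial_t\big(\tfrac12r^2\sin2\psi\big),\qquad H(0,t)=-2F(u(0,t)).
\end{equation}
Finally, if $G(r,\psi)$ is smooth and $2\pi$-periodic in $\psi$, and $|r-1|\le\frac12$, then \eqref{e:sys} gives
\begin{equation}\label{e:avg}
\delta^{-1}\partial_\psi G=\partial_x[G(r,\psi)]+\Oh(|w|).
\end{equation}

\smallskip\noindent\textbf{Origin of the methods.} The use of $H$ to find the band goes back to \cite{PZ}; see also \cite{MS}. Localized energy estimates for extended gradient systems are classical \cite{CE,GS}. The iteration in Section \ref{s:bounds} follows the large-scale regularity theory of homogenization \cite{AL,AS}. That a first crossing of an extremum of $g$ is the decisive event also underlies the barriers in \cite{DEFS,FH}. We use standard estimates for the heat equation \cite{Lie} without further comment.

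\smallskip\noindent\textbf{Additional notation.} An overline denotes the mean over $\psi\in[0,2\pi]$, and $I$ denotes a unit interval in $[0,\infty)$. For $y\ge0$ and $R\ge1$ we use the weight $\rho=\rho_{y,R}=\operatorname{sech}((x-y)/R)$, which satisfies $R|\rho'|\le\rho$ and $R^2|\rho''|\le\rho$. We write
\[
Q_R(y,\tau)=\{(x,t):x>0,\ |x-y|<R,\ \tau-R^2<t<\tau\},
\]
and $\|\cdot\|_Q$ for the root mean square over such a cylinder. We will often use
\begin{equation}\label{e:agmon}
\sup_I|h|^2\le\|h\|_{L^2(I)}^2+2\|h\|_{L^2(I)}\|h_x\|_{L^2(I)} .
\end{equation}
Applied to $h=r-1$, it gives
\begin{equation}\label{e:r}
|r-1|\le C\sqrt{\eps\N}.
\end{equation}

\smallskip\noindent\textbf{Outline.} Section \ref{s:energy} contains energy estimates. In Section \ref{s:slaving} we show that the solution is slaved to the stripe with the same stress, and in Section \ref{s:eff} we deduce an effective equation for the phase at every scale $R\ge1$. We use this equation to prove Theorem \ref{t:model} in Section \ref{s:bounds}. In Section \ref{s:pin} we derive an approximate comparison principle from it, and prove Theorems \ref{t:main} and \ref{t:select}. Section \ref{s:disc} discusses what remains open.

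\section{Energy and dissipation estimates}\label{s:energy}

Interpolation on intervals of length comparable to $\delta$ gives, for any function $h$,
\begin{equation}\label{e:interp}
\int\rho\,\delta^2h_x^2\le C\int\rho\,\big(h^2+(h+\delta^2h_{xx})^2\big).
\end{equation}
The same inequality holds on $I$ without the weight.

\begin{lemma}\label{l:energy}
There is an absolute constant $C$ such that the following holds for small $\eps$. If $|r-1|\le\frac12$ for $t\in[t_1,t_2]$ and $t_2-t_1\le4R^2$, then
\[
\sup_{t_1\le t\le t_2}\int\rho\,e_+\,dx+\int_{t_1}^{t_2}\!\!\int\rho\,v^2\,dx\,dt\le C\int\rho\,e_+(x,t_1)\,dx\le C^2R\,\N(t_1).
\]
\end{lemma}

\begin{proof}
Let $e=\frac12w^2+\delta^{-1}F(u)$. The mean of $F(r\cos\psi)$ is $\frac18(1-r^2)^2$. By \eqref{e:avg}, therefore, $e=\frac12w^2+\frac1{8\delta}(1-r^2)^2+\partial_xG+\Oh(|w|)$ with $G$ bounded. Hence
\begin{equation}\label{e:coerc}
\tfrac18\int\rho\,e_+-CR\le\int\rho\,e\le C\int\rho\,e_+ .
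\end{equation}
Integrating by parts twice, using $w=w_x=0$ at $x=0$, we obtain
\[
\frac{d}{dt}\int\rho\,e=-\int\rho\,v^2+\int v\,\big(\delta\rho'w_x+\tfrac\delta2\rho''w\big).
\]
Since $w+\delta^2w_{xx}=-2\delta v-2F'(u)$, inequality \eqref{e:interp} gives $\int\rho\,\delta^2w_x^2\le C\int\rho(e_++\delta^2v^2)$. Thus
\[
\frac d{dt}\int\rho\,e+\frac12\int\rho\,v^2\le \frac{C}{R^2}\int\rho\,e_+ .
\]
The claim follows from \eqref{e:coerc} and Gronwall's inequality, because $\int\rho\,e_+\ge R$.
\end{proof}

In the rest of this section, and in Sections \ref{s:slaving} and \ref{s:eff}, we make the standing assumption
\begin{equation}\label{e:boot}
\N(t)\le N\qquad\text{for }0\le t\le t_{\rm f},
\end{equation}
where $t_{\rm f}\le\infty$. Constants, and the required smallness of $\eps$, may depend on $N$ but never on $t_{\rm f}$ or $R$. By \eqref{e:r}, $|r-1|\le C\sqrt\eps$. We call $Q_R(y,\tau)$ \emph{admissible} if $R\geq 1$, $\tau-R^2\ge\delta$ and $\tau\le t_{\rm f}$. Set $V=|v|+\delta|v_x|$, so that $|\theta_t|+|H_x|\le CV$.

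\begin{lemma}\label{l:basic}
Assume \eqref{e:boot}.
\begin{enumerate}[(i)]
\item If $\delta\le t_1\le t_2\le t_{\rm f}$ and $t_2-t_1\le4R^2$, then $\int_{t_1}^{t_2}\int\rho V^2\le CR$.
\item With $d=|x-x'|+|t-t'|^{1/2}$, we have $|\theta(x,t)-\theta(x',t')|\le C(d+\sqrt d+\sqrt\eps)$. The term $\sqrt\eps$ may be dropped if $t=t'$.
\item For $t\ge\delta$, we have $|H|+|p|+|q|+|\theta_x|\le C\eps^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z=w_t=(v+\delta^2v_{xx})/2\delta$, so that $z=z_x=0$ at $x=0$. Differentiating \eqref{e:main} in time and testing with $\rho v$ gives
\[
\frac12\frac d{dt}\int\rho\,v^2=-\int\rho\,z^2-\int z\big(\delta\rho'v_x+\tfrac\delta2\rho''v\big)-\delta^{-1}\int\rho F''(u)v^2 .
\]
By \eqref{e:interp}, $\int\rho\,\delta^2v_x^2\le C\int\rho(v^2+\delta^2z^2)$, and so $\frac d{dt}\int\rho\,v^2+\int\rho\,z^2\le C\delta^{-1}\int\rho\,v^2$. Together with Lemma \ref{l:energy}, this yields for $t\ge\delta$
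\begin{equation}\label{e:smooth}
\int\rho\,v^2(t)\le\frac C\delta\int_{t-\delta}^t\int\rho\,v^2\le\frac{CR}\delta .
\end{equation}
It then yields $\int_{t_1}^{t_2}\int\rho\,z^2\le CR/\delta$, and (i) follows.

(ii) The spatial estimate follows from $|\theta_x|\le C|w|$. If $t,t'\ge\delta$, then by (i) the mean of $|\theta(\cdot,t)-\theta(\cdot,t')|$ over $[x,x+d]$ is at most $C\sqrt{d\max(d,1)}$. This proves the claim for such times. For $t\le\delta$, Lemma \ref{l:energy} gives $\|u(t)-u_0\|_{L^2(I)}\le C\eps$. By \eqref{e:interp}, $re^{i\theta}$ then differs from its initial value by at most $C\eps$ in $L^2(I)$. It is bounded in $H^1(I)$, so \eqref{e:agmon} gives $|\theta(\cdot,t)-\theta_0|\le C\sqrt\eps$.

(iii) All norms here are in $L^2(I)$. By \eqref{e:smooth}, $\|v\|\le C/\eps$. Then \eqref{e:interp} gives $\|\delta w_x\|\le C$, so that $\|p\|+\|q\|\le C$, and \eqref{e:agmon} gives $\delta w^2\le C$. Thus $\|H\|\le C$ and $\|H_x\|\le C/\eps$. By \eqref{e:agmon} and \eqref{e:H}, $|H|+|q|\le C\eps^{-1/2}$.

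The mean of $2F'(r\cos\psi)\cos\psi$ is $r^3-r$. By \eqref{e:sys} and \eqref{e:avg}, there is a bounded $G$ with
\[
(p-G)_x=q\theta_x+2v\cos\psi+\delta^{-1}(r^3-r)+\Oh(|w|).
\]
The right side has norm at most $C/\eps$. Hence $|p|\le C\eps^{-1/2}$, and the bound on $\theta_x$ follows from \eqref{e:sys}.
\end{proof}

\section{Spatial dynamics near the family of stripes}\label{s:slaving}

We now fix a time $t\ge\delta$ and view \eqref{e:sys} as an ordinary differential equation forced by $v$. We compare with exact stripes because the residual of an approximate stripe would not decay at large scales.

Set $Y=(r-1,\eps p)$ and $j=\eps H$. Both are $\Oh(\sqrt\eps)$ by Lemma \ref{l:basic}. Equation \eqref{e:H} reads
\[
j=r\,(\eps q)+\eps(\eps w)^2-2\eps F(r\cos\psi).
\]
By the implicit function theorem, $\eps q$, and hence also $\eps w$ and $\eps\theta_x$, are smooth functions of $(Y,\psi,j,\eps)$. We take $s=\eps\psi$ as the independent variable, noting that $ds/dx=\eps^{-1}(1+\delta\theta_x)$ and $\delta\theta_x$ is small. Then
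\begin{equation}\label{e:red}
\frac{dY}{ds}=\mathcal G(Y,\psi,j,\eps)+\Oh(\delta|v|),\qquad \frac{dj}{ds}=\Oh(\delta|v|),
\end{equation}
where
\[
\mathcal G=\frac{\big(-2\eps w\sin\psi,\ \ \eps q\cdot\eps\theta_x+2F'(r\cos\psi)\cos\psi\big)}{1+\eps\cdot\eps\theta_x}
\]
is smooth and $2\pi$-periodic in $\psi$. At $j=\eps=0$ it equals $(2Y_2\sin^2\psi,\ 2F'(r\cos\psi)\cos\psi)$, with mean $(Y_2,r^3-r)$. Let $\mathcal G^\sharp(Y,\psi)$ be a periodic primitive in $\psi$ of the oscillating part of this function. The averaging transformation $Z=Y-\eps\mathcal G^\sharp(Y,\psi)$ turns \eqref{e:red} into
\begin{equation}\label{e:Z}
\frac{dZ}{ds}=\mathcal MZ+\mathcal R(Z,\psi,j,\eps)+\Oh(\delta|v|),\qquad \mathcal M=\begin{pmatrix}0&1\\2&0\end{pmatrix},
\end{equation}
where $\mathcal R$ is smooth and $\mathcal R(Z,\psi,0,0)=\Oh(|Z|^2)$.

The matrix $\mathcal M$ is hyperbolic. For $v=0$ and small constant $j$, the contraction mapping principle therefore gives a unique small solution $Z_j$ of \eqref{e:Z} on $\R$. It is periodic by uniqueness, it is $C^1$ in $j$, and $|Z_j|\le C(|j|+\eps)$, $|\partial_jZ_j|\le C$. Write $j=\eps h$, and let $r_h,p_h,q_h,w_h$ and $\K_h$ be the corresponding values of $r,p,q,w$ and $\theta_x$, as functions of $\psi$. With absolute constants,
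\begin{equation}\label{e:roll}
\begin{aligned}
\eps^{-1}|r_h-1|+|p_h|+|q_h|+|\K_h|&\le C(1+|h|),\\
\eps^{-1}|\partial_hr_h|+|\partial_hp_h|+|\partial_hq_h|+\eps^{-1}|\partial_\psi\partial_hp_h|&\le C .
\end{aligned}
\end{equation}
The last bound follows by differentiating \eqref{e:red} in $j$, since $\partial_\psi=\eps\partial_s$. We measure the distance to the stripe with the same stress by
\[
\dist=\eps^{-1}|r-r_H(\psi)|+|p-p_H(\psi)|,\qquad H=H(x,t),\quad\psi=\psi(x,t).
\]
Since $\eps w$ and $\eps\theta_x$ are smooth functions of $(Y,\psi,j,\eps)$, there is an \emph{absolute} constant $C$ with
\begin{equation}\label{e:slave}
|\theta_x-\K_H(\psi)|\le C\dist,\qquad e_+\le C(1+H^2+\dist^2).
\end{equation}

\begin{lemma}\label{l:dist}
For $t\ge\delta$,
\[
\dist(x,t)\le C\int_0^\infty e^{-|x-y|/2\eps}|v(y,t)|\,dy+Ce^{-x/2\eps}.
\]
In particular, $\|\dist\|_Q^2\le C\eps/R$ on admissible cylinders of radius $R$.
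\end{lemma}

\begin{proof}
Let $s_0$ and $s$ correspond to the points $0$ and $x$, and put $\bar\jmath=j(s)$. The difference $W=Z-Z_{\bar\jmath}$ is bounded on $[s_0,\infty)$ and solves
\[
W'=\mathcal MW+\Oh(\sqrt\eps\,|W|)+\Oh(|j-\bar\jmath|+\delta|v|).
\]
Since $p=0$ at the boundary, $|W_2(s_0)|\le C(\eps+|\bar\jmath|)$. The eigenvalues of $\mathcal M$ are $\pm\sqrt2$, and its stable eigenvector $(1,-\sqrt2)$ has a nonzero second component. The Green's function for the boundary condition $W_2(s_0)=0$ is therefore bounded by $Ce^{-\sqrt2|s-s'|}$. Absorbing the term $\Oh(\sqrt\eps|W|)$ by a Neumann series, we obtain
\[
|W(s)|\le Ce^{-(s-s_0)}(\eps+|\bar\jmath|)+C\int_{s_0}^\infty e^{-|s-s'|}\big(|j(s')-\bar\jmath|+\delta|v|\big)\,ds' .
\]
We have $|j(s_0)|\le C\eps$ by \eqref{e:Hx}, and $|dj/ds|\le C\delta|v|$. Hence
\[
|W(s)|\le C\eps e^{-(s-s_0)}+C\delta\int_{s_0}^\infty e^{-|s-s'|}|v|\,ds' .
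\]
Dividing by $\eps$ and returning to the variable $x$ gives the first claim. The second follows from Young's inequality and Lemma \ref{l:basic}(i).
\end{proof}

Fix $h_*=C\eps^{-1/2}$ larger than $2\sup_{t\ge\delta}(|H|+|\theta_x|)+1$. For $|h|\le h_*$ we define the wavenumber $K$ and the friction coefficient $m$ of the stripe by
\[
(1+\delta K(h))^{-1}=\overline{(1+\delta\K_h)^{-1}},\qquad m(h)=\overline{r_h^2}.
\]
Outside this interval we continue $K$ with slope one, and $m$ as a constant on each side.

\begin{lemma}\label{l:K}
We have $|K'-1|+|m-1|\le C\sqrt\eps$ and $|K(0)|+|m'|\le C\eps$. For $t\geq\delta$ there is a function $G_1$ with $|G_1|\le C\eps$ and
\begin{equation}\label{e:kin}
\partial_x(\theta+G_1)=K(H)+\Oh(\dist+\delta|v|).
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $m$ follow from \eqref{e:roll}. We have
\[
\K_h=(p_h\sin2\psi+2q_h\cos^2\psi)/r_h,\qquad r_hq_h=h+2F(r_h\cos\psi)-\delta w_h^2 .
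\]
By \eqref{e:roll}, $\partial_h\K_h=\partial_hp_h\sin2\psi+2\cos^2\psi+\Oh(\sqrt\eps)$. The first term has mean $\Oh(\eps)$, because $\partial_\psi\partial_hp_h=\Oh(\eps)$. Hence $K'=\overline{\partial_h\K_h}+\Oh(\delta h_*)=1+\Oh(\sqrt\eps)$.

At $h=0$, equation \eqref{e:red} gives $\partial_\psi p_0=\frac13(\cos2\psi+\cos4\psi)+\Oh(\eps)$, while $q_0=-g(\psi)+\Oh(\eps)$. Thus $\overline{p_0\sin2\psi}=\frac1{12}+\Oh(\eps)$ and $\overline{2q_0\cos^2\psi}=-\frac1{12}+\Oh(\eps)$. So $K(0)=\Oh(\eps)$.

Finally, let
\[
\Gamma(\psi,h)=\int_0^\psi\Big(\frac{1+\delta K(h)}{1+\delta\K_h}-1\Big)d\psi' .
\]
This function is periodic, with $|\Gamma|\le C\delta h_*$ and $|\partial_h\Gamma|\le C\delta$. For $G_1=\Gamma(\psi,H)$ we compute
\[
\partial_x(\theta+G_1)=K(H)+\frac{1+\delta K(H)}{1+\delta\K_H}\,(\theta_x-\K_H)+\partial_h\Gamma\,H_x ,
\]
and \eqref{e:kin} follows from \eqref{e:slave}.
\end{proof}

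\section{The effective phase equation}\label{s:eff}

Define $\Lambda(h)=\int_0^h dh'/m(h')$ and $\D=\Lambda\circ K^{-1}$. By Lemma \ref{l:K},
\begin{equation}\label{e:D}
|\D'-1|+|\D(0)|\le C\sqrt\eps .
\end{equation}
We show that the phase approximately solves $\theta_t=\D(\theta_x)_x$ at every scale. Given $R\ge1$, put
\[
\gamma=\gamma_R=\eps^{1/4}R^{-1/2},\qquad \ell=\gamma R,\qquad\text{so that also }\ \gamma=\sqrt\eps/\ell .
\]
Fix $0\le\chi\in C_c^\infty(0,1)$ with integral one, and write $[\phi](x)=\int_0^1\chi(y)\phi(x+\ell y)\,dy$.

\begin{prop}\label{p:eff}
Assume \eqref{e:boot}, and let $R\ge1$. There are functions $\vartheta,J,f$, defined for $x\ge0$ and $\delta\le t\le t_{\rm f}$, such that
\begin{equation}\label{e:eff}
\vartheta_t=J_x+f,\qquad |\vartheta-\theta|\le CR\sqrt\gamma,\qquad |\vartheta_x-[\theta_x]|\le C\gamma .
\end{equation}
On every admissible cylinder $Q=Q_R(y,\tau)$ they satisfy
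\begin{gather}
\|\vartheta_x-K(H)\|_Q+\|J-\D(\vartheta_x)\|_Q+R^{-2}\iint_Q|f|\le C\gamma,\label{e:err}\\
R^{-2}\int_{\tau-R^2}^\tau|J(0,t)-g(\theta(0,t))|^2\,dt\le C\eps^{1/4}.\label{e:flux}
\end{gather}
\end{prop}

\begin{proof}
Write $\phi=\mathcal O(a)$ if $\|\phi\|_Q\le Ca$ for all admissible cylinders of radius $R$. This property is preserved by spatial averaging over lengths $\ell\le R$. By Lemmas \ref{l:basic} and \ref{l:dist}, $V=\mathcal O(1/R)$ and $\dist=\mathcal O(\gamma)$.

We first replace $H$ by a stress that varies slowly in time. Let $h=K^{-1}([\theta_x])$, so that $|h|\le h_*$. Integrating by parts in $[\theta_{xt}]$ shows that $h_t=\mathcal O(1/\ell R)$. By \eqref{e:kin},
\[
|K(h)-K(H)|\le C\int_x^{x+\ell}|H_x|+\frac{C\eps}\ell+C[\dist+\delta|v|].
\]
Therefore
\begin{equation}\label{e:h}
h-H=\mathcal O(\gamma),\qquad \eps h_t=\mathcal O(\gamma/R).
\end{equation}

Next, let $G_2(\psi,h)=\int_0^\psi(r_h^2-m(h))\,d\psi'$. It is periodic, with $|G_2|\le C\sqrt\eps$ and $|\partial_hG_2|\le C\eps$. Since $r^2=r_h(\psi)^2+\Oh(\eps\dist+\eps|H-h|)$ and $\psi_t=\theta_t$, identity \eqref{e:Hx} becomes
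\[
H_x=m(h)\theta_t+\partial_t\big(G_2(\psi,h)-\tfrac12r^2\sin2\psi\big)+\Oh\big(\eps|h_t|+\eps(\dist+|H-h|)V\big).
\]
Divide by $m(h)$ and use $|m'|\le C\eps$. With $G=(G_2-\frac12r^2\sin2\psi)/m(h)$, we get
\[
\partial_t(\theta+G)=\partial_x\Lambda(H)+f_0,\qquad |f_0|\le C\eps|h_t|+C\eps(\dist+|H-h|)V .
\]
Set $\vartheta=[\theta+G]$, $J=[\Lambda(H)]$ and $f=[f_0]$. The bound on $f$ follows from \eqref{e:h} and the Cauchy--Schwarz inequality.

Because $|\theta_x|\le C\eps^{-1/2}$,
\[
G=-\tfrac12\sin2\psi+\Oh(\sqrt\eps)=\tfrac\delta4\partial_x\cos2\psi+\Oh(\sqrt\eps).
\]
Hence $|[G]|\le C\sqrt\eps$ and $|\partial_x[G]|\le C\sqrt\eps/\ell=C\gamma$. Together with Lemma \ref{l:basic}(ii), this proves \eqref{e:eff}. It also gives $\vartheta_x=K(h)+\Oh(\gamma)=K(H)+\mathcal O(\gamma)$. Moreover,
\[
|J-\Lambda(H)|\le C\int_x^{x+\ell}|v|=\mathcal O(\gamma),
\]
which completes \eqref{e:err}. At $x=0$, the integral of $(\int_0^\ell|v|)^2$ over a time interval of length $R^2$ is at most $C\ell R=C\gamma R^2$. Since $\Lambda(H(0,t))=g(\theta(0,t))+\Oh(\sqrt\eps)$ by \eqref{e:Hx}, we obtain \eqref{e:flux}.
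\end{proof}

\begin{cor}\label{c:limit}
Consider solutions with $\eps_n\to0$ that satisfy \eqref{e:boot} with $t_{\rm f}=\infty$ and a fixed $N$. Let $R_n\ge1$, $\tau_n\ge0$ and $c_n\in\R$ be such that
\[
\Phi_n(x,t)=R_n^{-1}\big(\theta_n(R_nx,\tau_n+R_n^2t)-c_n\big)
\]
is bounded at $(0,0)$. Then a subsequence converges locally uniformly on $[0,\infty)^2$. The limit $\Phi$ grows at most linearly and is a weak solution of
\[
\Phi_t=\Phi_{xx},\qquad\Phi_x(0,t)=b(t),
\]
where $b$ is the weak-$*$ limit of $g(\theta_n(0,\tau_n+R_n^2t))$. If instead the rescaling is centered at points $x_n$ with $x_n/R_n\to\infty$, the limit solves the heat equation on the whole line.
\end{cor}

\begin{proof}
Compactness and the growth bound follow from Lemma \ref{l:basic}(ii). Apply Proposition \ref{p:eff} with $R=R_n$, and rescale. Then $\vartheta$ has the same limit as $\theta$, and $\vartheta_x$ is bounded in $L^2_{\rm loc}$. By \eqref{e:D} and \eqref{e:err}, $J-\vartheta_x\to0$ in $L^2_{\rm loc}$ and the source term tends to zero in $L^1_{\rm loc}$, for $t>0$. Using \eqref{e:flux}, we pass to the limit in the weak form of \eqref{e:eff}.
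\end{proof}

\section{Uniform bounds -- proof of Theorem \ref{t:model}}\label{s:bounds}

We now improve the standing assumption. In this section $C$ is an absolute constant, $C_M$ depends only on $M$, and $C_N$ may depend on $N$.

\begin{prop}\label{p:improve}
There is $N_0=N_0(M)\geq M$ with the following property. If Hypothesis \ref{h:data} and \eqref{e:boot} hold, and $\eps$ is sufficiently small depending on $N$, then $\N(t)\le N_0$ for $0\le t\le t_{\rm f}$.
\end{prop}

\begin{proof}
For an admissible cylinder $Q$, let $A(Q)=\|K(H)\|_Q$ and $\omega(Q)=\inf_{c\in\R}\|K(H)-c\|_Q$.

\emph{Step 1: passing to a smaller scale.} We claim that there is an absolute $\lambda\in(0,\frac12)$ such that, for admissible $Q_R=Q_R(y,\tau)$ with $\lambda R\geq 1$,
\begin{align}
\omega(Q_{\lambda R})&\le\tfrac12\omega(Q_R)+C_N\sqrt{\gamma_R} &&\text{if }y\ge R,\label{e:int}\\
A(Q_{\lambda R})&\le\tfrac12A(Q_R)+C &&\text{if }y=0.\label{e:bdy}
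\end{align}
Let $\vartheta$ be given by Proposition \ref{p:eff}. Let $\Psi$ solve the heat equation in $Q=Q_R$ with $\Psi=\vartheta$ on the parabolic boundary, except that for $y=0$ we impose $\Psi_x=0$ at $x=0$. By the maximum principle and Lemma \ref{l:basic}(ii), $z=\vartheta-\Psi$ satisfies $|z|\le C_NR$. Testing $z_t=(J-\Psi_x)_x+f$ with $z$ gives
\[
\iint_Q(J-\Psi_x)z_x\le C_N\gamma R^3+\int|J(0,t)||z(0,t)|\,dt,
\]
where the last term is present only for $y=0$. We decompose
\[
J-\Psi_x=z_x+\big(\D(\vartheta_x)-\vartheta_x\big)+\big(J-\D(\vartheta_x)\big).
\]
If $y\ge R$, then $z$ vanishes at both ends of the cylinder, so we may subtract the constant $\D(c)-c$ from the second term, for any $c$. By \eqref{e:D} and \eqref{e:err},
\[
\|z_x\|_Q\le C_N\big(\sqrt\eps\,\omega(Q)+\sqrt\gamma\big).
\]
If $y=0$, we use $z(0,t)^2\le R\int z_x^2\,dx$. We also have $\|\vartheta_x\|_Q\le C_N$ and, by \eqref{e:flux}, $\int J(0,t)^2dt\le R^2$ for small $\eps$. This gives $\|z_x\|_Q\le C+C_N\eps^{1/8}\le 2C$.

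The function $\Psi_x$ solves the heat equation, and vanishes at $x=0$ when $y=0$. Derivative estimates give, in the two cases respectively,
\[
\inf_c\|\Psi_x-c\|_{Q_{\lambda R}}\le C\lambda\inf_c\|\Psi_x-c\|_{Q_R},\qquad \|\Psi_x\|_{Q_{\lambda R}}\le C\lambda\|\Psi_x\|_{Q_R}.
\]
Since $\|K(H)-\Psi_x\|_Q\le\|z_x\|_Q+C_N\gamma$, we obtain \eqref{e:int} and \eqref{e:bdy} by choosing first $\lambda$ and then $\eps$ small.

\emph{Step 2: iteration.} Let $16\le\tau\le t_{\rm f}$ and $R_0=\frac12\sqrt\tau$. Lemma \ref{l:energy}, applied on $[0,\tau]$ with $R=R_0$, bounds the mean square of $\theta_x$ on every cylinder $Q_{R_0}(y,\tau)$ by $C_M$. By \eqref{e:eff} and \eqref{e:err}, $A(Q_{R_0}(y,\tau))\le C_M$ for all $y$. Iterating \eqref{e:bdy} gives
\[
A(Q_R(0,\tau))\le C_M\qquad\text{for }1\le R\le R_0 .
\]
This bounds $A(Q_1(y,\tau))$ for $y\le1$.

For $y>1$, let $R_1=\min(y,R_0)$. The cylinder $Q_{R_1}(y,\tau)$ lies in $Q_{2y}(0,\tau)$ if $2y\le R_0$, and in $Q_{R_0}(y,\tau)$ otherwise. In both cases the volumes are comparable, so $A(Q_{R_1}(y,\tau))\le C_M$. We now iterate \eqref{e:int}. The numbers $\sqrt{\gamma_R}$ form a geometric sequence, so
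\[
\sum_{i:\ \lambda^iR_1\ge1}\omega\big(Q_{\lambda^iR_1}(y,\tau)\big)\le C_M+C_N\eps^{1/8}.
\]
The means of $K(H)$ on consecutive cylinders differ by at most $C$ times the corresponding term of this sum. Hence $A(Q_1(y,\tau))\le C_M$ for all $y\geq 0$, if $\eps$ is small.

\emph{Step 3: recovering the energy.} By \eqref{e:slave} and Lemmas \ref{l:dist} and \ref{l:K},
\[
\iint_{Q_1(y,\tau)}e_+\le C_M+C_N\eps\qquad\text{for all }y\geq 0 .
\]
Summing over unit cells, we find for each $y$ a time in $[\tau-1,\tau]$ at which $\int\rho_{y,1}e_+\le C_M$. Lemma \ref{l:energy} then gives $\N(\tau)\le C_M$. For $\tau\le16$, the same bound follows directly from Lemma \ref{l:energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:model}]
Suppose that $\N\le N_0$ on $[0,\tau]$, which is true for $\tau=0$. As long as $|r-1|\le\frac12$, Lemma \ref{l:energy} gives $\N\le N:=CN_0$ on $[\tau,\tau+1]$. For small $\eps$, \eqref{e:r} then gives $|r-1|\le\frac14$. By continuity, the solution exists and satisfies $\N\le N$ on $[0,\tau+1]$. Proposition \ref{p:improve} restores the bound $N_0$ on this interval, and induction proves the first claim.

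For the second claim, apply Corollary \ref{c:limit} with $R_n=1$ and $\tau_n=c_n=0$. Uniform convergence gives $b=g(\Phi(0,\cdot))$, so every limit solves \eqref{e:model}. The boundary value of a solution with linear growth satisfies a Volterra equation with kernel $(\pi t)^{-1/2}$ and Lipschitz nonlinearity $g$. The limit is therefore unique.
\end{proof}

\section{Pinning and selection -- proofs of Theorems \ref{t:main} and \ref{t:select}}\label{s:pin}

From now on \eqref{e:boot} holds with $N=N_0$ and $t_{\rm f}=\infty$, and constants may depend on $M$.

\subsection{Approximate comparison and crossing of a fold}

\begin{lemma}\label{l:comp}
Let $Q$ be an admissible cylinder of radius $R$. Let $\Psi$ be smooth on $\overline Q$, with $\Psi_t\ge\D(\Psi_x)_x$ and $|\Psi_x|+R|\Psi_t|\le B$. If $\theta\le\Psi$ on the parabolic boundary of $Q$, then
\[
\theta\le\Psi+C_BR\,\gamma_R^{1/4}\qquad\text{in }\overline Q .
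\]
\end{lemma}

\begin{proof}
By \eqref{e:eff}, the function $z=(\vartheta-\Psi-CR\sqrt\gamma)_+$ vanishes on the parabolic boundary if $C$ is large. By Lemma \ref{l:basic}(ii), $z\le C_BR$. Test the differential inequality for $\vartheta-\Psi$ with $z$. Since $\D'\ge\frac12$, we obtain
\[
\sup_t\int z^2\,dx\le C\iint_Q|J-\D(\vartheta_x)|^2+C\iint_Q|f|\,z\le C_B\gamma R^3 .
\]
By \eqref{e:eff}, the same bound holds for $\int(\theta-\Psi)_+^2\,dx$. In $x$, the function $\theta-\Psi$ has modulus of continuity $C_B\sqrt{R|x-x'|}$. If it takes a value $aR>0$, it therefore exceeds $aR/2$ on an interval of length at least $a^2R/C_B$. Hence $a^4\le C_B\gamma$.
\end{proof}

The next proposition says that the boundary phase cannot reach a maximum point of $g$ from below while the slope at some larger scale is less than $g_+$. The constants do not depend on that scale.

\begin{prop}\label{p:fold}
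Let $\sigma<g_+$ and $a_0=\min\{1,(g_+-\sigma)/8\}$. For $\eps$ sufficiently small, depending on $\sigma$ and $M$, there is no admissible cylinder $Q_R(0,\tau)$ and no $\beta$ with $g(\beta)=g_+$ such that $R\geq 2$ and
\begin{equation}\label{e:cross}
\theta(0,\tau)=\beta,\qquad \theta(0,t)\le\beta\ \text{ for }\tau-R^2\le t\le\tau,\qquad \theta\le\beta+\sigma x+a_0R\ \text{ in }Q_R(0,\tau).
\end{equation}
The analogous statement holds for $\sigma>g_-$ and $g(\beta)=g_-$, with $a_0=\min\{1,(\sigma-g_-)/8\}$ and the bounds $\theta(0,t)\ge\beta$, $\theta\ge\beta+\sigma x-a_0R$.
\end{prop}

\begin{proof}
We prove the first statement; the second follows by reversing signs in the argument. Assume \eqref{e:cross}, and let $R_i=2^{-i}R$ and $\sigma_0=\sigma$. Suppose that $R_i\ge2$ and
\begin{equation}\label{e:flat}
\theta\le\beta+\sigma_ix+a_iR_i\qquad\text{in }Q_{R_i}(0,\tau).
\end{equation}
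For $t_*\in[\tau-R_{i+1}^2,\tau]$, the cylinder $Q_{R_{i+1}}(0,t_*)$ lies in $Q_{R_i}(0,\tau)$. On it we consider
\[
\Psi=\beta+\sigma_ix+a_iR_i\Big(\frac{2x}{R_{i+1}}-\frac{x^2}{R_{i+1}^2}+\frac{t_*-t}{R_{i+1}^2}\Big).
\]
This is a supersolution, because $\D'\ge\frac12$. It dominates $\theta$ at $x=0$ by \eqref{e:cross}, and on the rest of the parabolic boundary by \eqref{e:flat}. Evaluating the conclusion of Lemma \ref{l:comp} at $t=t_*$, we obtain \eqref{e:flat} with index $i+1$, where
\[
\sigma_{i+1}=\sigma_i+4a_i,\qquad a_{i+1}=C\eps^{1/16}R_{i+1}^{-1/8}.
\]
Since $\sum_{i\ge1}a_i\le C\eps^{1/16}$, the bound $B$ in Lemma \ref{l:comp} can be chosen uniformly in $i$. Stopping when $R_i\in[1,2)$, we arrive at
\begin{equation}\label{e:micro}
\theta\le\beta+(\sigma+4a_0)x+C\eps^{1/16}\qquad\text{in }Q_1(0,\tau).
\end{equation}

Suppose now that \eqref{e:cross} occurs along a sequence $\eps_n\to0$, with times $\tau_n$ and levels $\beta_n$. Subtracting multiples of $2\pi$ from the phase and passing to a subsequence, we may assume $\beta_n=\beta$. By Corollary \ref{c:limit}, a subsequence of $\theta_n(x,\tau_n+t)$ converges, for $t\ge-1$, to a solution $\varphi$ of the heat equation with $\varphi_x(0,t)=g(\varphi(0,t))$. This Neumann datum is H\"older continuous by Lemma \ref{l:basic}(ii), so $\varphi_x$ is continuous up to $x=0$ for $t>-1$. We have $\varphi(0,0)=\beta$, and \eqref{e:micro} gives $\varphi(x,0)\le\beta+(\sigma+4a_0)x$ for $0\le x\le1$. Hence
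\[
g_+=\varphi_x(0,0)\le\sigma+4a_0<g_+ ,
\]
a contradiction.
\end{proof}

\subsection{The large-scale limit}

\begin{prop}\label{p:limit}
Consider solutions satisfying Hypothesis \ref{h:data}, with $\eps_n\to0$ and $\kappa_n\to\kappa$, and let $R_n\to\infty$. Then $R_n^{-1}\theta_n(R_nx,R_n^2t)\to\Theta_{\sigma_*}(x,t)$ locally uniformly, and $g(\theta_n(0,R_n^2t))$ converges weak-$*$ to $\sigma_*$.
\end{prop}

\begin{proof}
Let $\Phi$ and $b$ be limits as in Corollary \ref{c:limit}. Then $\Phi(x,0)=\kappa x$, and so
\[
\Phi(x,t)=\kappa x+\int_0^t\big(\kappa-b(t-s)\big)\frac{e^{-x^2/4s}}{\sqrt{\pi s}}\,ds .
\]
Since $g_-\le b\le g_+$, this implies
\begin{equation}\label{e:neu}
\Theta_{g_+}\le\Phi\le\Theta_{g_-}.
\end{equation}

We claim that $\Phi\le\Theta_\sigma$ for every $\sigma<\min(\kappa,g_+)$. By the maximum principle it suffices to prove this at $x=0$. If it fails, then $\Phi(0,t)-\Theta_\sigma(0,t)$ reaches some value $c>0$ for the first time at some $t_1>0$. The maximum principle gives $\Phi\le\Theta_\sigma+c$ for $t\le t_1$. Since $\Theta_\sigma(0,t)=2(\kappa-\sigma)\sqrt{t/\pi}$ is strictly increasing,
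\begin{equation}\label{e:record}
\Phi(0,t)<\Phi(0,t_1)\qquad\text{for }0\le t<t_1 .
\end{equation}
Choose $\beta_n$ with $g(\beta_n)=g_+$ and $\beta_n\le\theta_n(0,R_n^2t_1)<\beta_n+\pi$. Let $\tau_n$ be the first time at which $\theta_n(0,\cdot)=\beta_n$. By \eqref{e:record}, $\tau_n$ exists for large $n$, and $\tau_n/R_n^2\to t_1$.

The function $\Theta_\sigma$ is smooth near $(0,t_1)$, with slope $\sigma$ there. Hence there is $C_1$ such that, for small $\nu>0$,
\[
\Phi\le\Phi(0,t_1)+\sigma x+C_1\nu^2\qquad\text{in }Q_\nu(0,t_1).
\]
It follows that
\[
\theta_n\le\beta_n+\sigma x+(C_1\nu^2+\mathrm{o}(1))R_n\qquad\text{in }Q_{\nu R_n}(0,\tau_n).
\]
If $C_1\nu<a_0$, then \eqref{e:cross} holds for large $n$ with $R=\nu R_n$. This contradicts Proposition \ref{p:fold} and proves the claim.

Letting $\sigma$ increase, and arguing symmetrically from below, we obtain
\[
\Theta_{\max(\kappa,g_-)}\le\Phi\le\Theta_{\min(\kappa,g_+)} .
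\]
Together with \eqref{e:neu}, this gives $\Phi=\Theta_{\sigma_*}$ in each of the cases $\kappa\geq g_+$, $g_-<\kappa<g_+$ and $\kappa\le g_-$. Therefore $b=\sigma_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If the theorem fails, there are solutions with $\eps_n\to0$ and $\kappa_n\to\kappa$, and points $(x_n,t_n)$ at which the error exceeds $\eta\sqrt{t_n}+n$. By Lemma \ref{l:basic}(ii), $|\theta_n-\kappa_nx|\le C(1+\sqrt t)$, and the self-similar functions obey the same bound. Hence $R_n=\sqrt{t_n}\to\infty$.

If $x_n/R_n$ is bounded along a subsequence, we contradict Proposition \ref{p:limit}. Otherwise, by Corollary \ref{c:limit}, a subsequence of $R_n^{-1}(\theta_n(x_n+R_nx,R_n^2t)-\kappa_nx_n)$ converges to a solution of the heat equation on $\R$ with linear growth and initial value $\kappa x$. This solution is $\kappa x$. By \eqref{e:Theta}, the rescaled self-similar functions have the same limit, and we again reach a contradiction.
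\end{proof}

\begin{proof}[Proof of Theorem \ref{t:select}]
(i) Take $a_0$ from Proposition \ref{p:fold} with $\sigma=\kappa$, and apply Theorem \ref{t:main} with $\eta=a_0/4$. This gives $\theta\le\kappa x+\frac{a_0}4\sqrt t+C_2$. Suppose that $\theta(0,\cdot)$ reaches a level $\beta>M$ with $g(\beta)=g_+$, first at time $\tau$. Then \eqref{e:cross} holds with $R=\frac12\sqrt\tau$, unless $R<\max(2,2C_2/a_0)$. Hence $\tau$ is bounded, and so is $\beta\le\frac{a_0}4\sqrt\tau+C_2$. Such levels occur in every interval of length $\pi$, so $\theta(0,\cdot)$ is bounded above. The lower bound is proved in the same way.

(ii) It suffices to show that the time average tends to zero along every sequence with $\eps_n\to0$ and $t_n\to\infty$. The function $g-\sigma_*$ does not change sign. Proposition \ref{p:limit}, with $R_n=\sqrt{t_n}$, therefore gives
\[
\frac1{t_n}\int_0^{t_n}|g(\theta_n(0,s))-\sigma_*|\,ds\to0 .
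\]
Since $g$ is continuous and periodic, the mean distance from $\theta_n(0,s)$ to the set $\{g=\sigma_*\}$ tends to zero as well.

Next, integrate \eqref{e:kin} over $[0,x]$, and use \eqref{e:Hx} together with Lemmas \ref{l:dist} and \ref{l:K}. For $s\ge\delta$ we obtain
\[
\sup_{0\le x\le L}\big|\theta(x,s)-\theta(0,s)-g(\theta(0,s))\,x\big|\le C_L\sqrt\eps+C_L\Big(\int\rho_{0,1}\,v(x,s)^2\,dx\Big)^{1/2}.
\]
By Lemma \ref{l:energy} with $R=\sqrt t$, the mean of the last term over $[0,t]$ is $\Oh(t^{-1/4})$. Since $u=r\cos(x/\delta+\theta)$ and $|r-1|\le C\sqrt\eps$, the claim follows.
\end{proof}

\section{Discussion}\label{s:disc}

\noindent\textbf{The exact edge of the band.} The errors in Proposition \ref{p:eff} decay with the scale for fixed $\mu$, so the passage from large scales to the unit scale costs only $\Oh(\eps^{1/16})$. At the unit scale we passed to the limit $\mu\to0$. To show that the exact edge is selected at fixed $\mu$, one would have to exclude that a snapping event overshoots the next fold by an arbitrarily small amount. Our estimates do not do this.

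\smallskip\noindent\textbf{Other boundaries.} The natural boundary conditions allow the amplitude to stay near one up to the wall. With clamped conditions \cite{PZ}, or with the parameter step of \cite{SW,DEFS}, the amplitude drops in a layer of width $\eps$, and the relation $g$ is different. Sections \ref{s:bounds} and \ref{s:pin} use the boundary conditions only through the lemmas and the effective equation that precede them. We therefore expect the same selection in those cases, but the necessary estimates in the layer are not given here.

\smallskip\noindent\textbf{Larger detuning.} For $k_0-1$ of order $\sqrt\mu$, as in the simulations of \cite{DEFS}, the flux $\D$ is no longer close to the identity. The profile \eqref{e:Theta} should then be replaced by a self-similar solution of $\theta_t=\D(\theta_x)_x$. Selection from the whole interval of stable wavenumbers remains open.

\end{document}
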